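\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the absolute bounds for digraph eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the bounds of Gavrilyuk and Suda (2019) on the order of a digraph in terms of the codimension of an eigenspace of its Hermitian adjacency matrix. One matrix identity replaces star complements, harmonic analysis and association schemes. Of the four bounds, two are improved and one is extended to all eigenvalues other than $0$ and $-1$. The fourth turns out to have exactly one exceptional digraph, the directed $4$-cycle.
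\end{abstract}

\section{Introduction}

An eigenspace of a graph cannot, as a rule, have very small codimension. Delsarte, Goethals, and Seidel \cite{DGS} showed this for the least eigenvalue of a regular graph, and Bell and Rowlinson later gave the result the following form.

\begin{theorem}[\cite{BR}]\label{theo-BR}
If $\lambda\notin\{0,-1,k\}$ is an eigenvalue of multiplicity $n-d$, $d>2$, of a $k$-regular graph of order $n$, then $n\leq \frac12 d(d+1)-1$.
\end{theorem}

This note concerns the directed version of Theorem \ref{theo-BR}. Let $\Delta$ be a loopless digraph on $n$ vertices, and fix a non-real number $\omega$ with $|\omega|=1$. Two opposite arcs form a {\bf digon}. The {\bf Hermitian adjacency matrix} $H=H_\omega(\Delta)$ (see \cite{GM,LL,M}) has $H_{uv}=H_{vu}=1$ if $u,v$ are joined by a digon, $H_{uv}=\omega$ and $H_{vu}=\ol\omega$ if the only arc between them goes from $u$ to $v$, and zeros elsewhere. An eigenvalue of $H$ is {\bf non-main} if all its eigenvectors are orthogonal to the all-one vector $\one$, and {\bf main} otherwise. We call the largest and the least eigenvalues {\bf extreme}.

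For an eigenvalue $\lambda\notin\{0,-1\}$ of multiplicity $n-d$, $d\geq2$, the main theorem of Gavrilyuk and Suda \cite[Theorem~1.3]{GS} asserts that
\begin{align}
n&\leq \tfrac12\cdot 3d(d+1)-1 &&\text{if $\lambda$ is non-main and $\omega^3\neq1$},\label{eq-GS1}\\
n&\leq \tfrac12 d(d+5) &&\text{if $\lambda$ is non-main and $\omega^3=1$},\label{eq-GS2}\\
n&\leq \tfrac12 d(3d+5)-1 &&\text{if $\lambda$ is extreme and main},\label{eq-GS3}\\
n&\leq \tfrac12 (d-1)(3d+2)-1 &&\text{if $\lambda$ is extreme and non-main}.\label{eq-GS4}
\end{align}

The last assertion needs a small correction. The directed $4$-cycle has the eigenvalues $2\re(\mathbf{i}^k\omega)$, $k=0,1,2,3$, where $k=0$ corresponds to the eigenvector $\one$. If $\omega^4=-1$, these are $\sqrt2$ and $-\sqrt2$, twice each. Then $\lambda=-2\re\omega$ is extreme and non-main with $d=2$ and $n=4$, whereas Eq.\ \eqref{eq-GS4} reads $n\leq3$. (The source of the discrepancy is that \cite[Lemma~3.5]{GS}, which requires dimension at least $2$, is applied in dimension $d-1$.) We prove Eqs.\ \eqref{eq-GS1}--\eqref{eq-GS4} in all other cases, in the following stronger form.

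\begin{theorem}\label{theo-main}
Let $\Delta$ be a digraph of order $n$, and let $\lambda\notin\{0,-1\}$ be an eigenvalue of $H_\omega(\Delta)$ of multiplicity $n-d$, $d\geq2$.
\begin{itemize}
\item[$(i)$] If $\lambda$ is non-main, then
\[
n\leq\begin{cases}
\frac{d(3d-1)}{2} & \text{for every }\omega,\\[2pt]
\frac{d(d+3)}{2}-1 & \text{if }\omega^3=1.
\end{cases}
\]
\item[$(ii)$] One has
\[
n\leq\begin{cases}
\frac{d(3d+5)}{2}-1 & \text{in all cases},\\[2pt]
\frac{(d-1)(3d+2)}{2}-1 & \text{if $\lambda$ is extreme and non-main},
\end{cases}
\]
except that the last bound fails when $\Delta$ is the directed $4$-cycle, $\omega^4=-1$ and $\lambda=-2\re\omega$.
\end{itemize}
\end{theorem}

The only earlier proof that we know of is the one in \cite{GS}. It obtains Eqs.\ \eqref{eq-GS1} and \eqref{eq-GS2} from star complements and three linear independence arguments. For Eqs.\ \eqref{eq-GS3} and \eqref{eq-GS4}, it uses main angles and the theory of complex spherical codes \cite{NS,NS2,RS}. There the term $-1$ is the hard part: a tight code is shown to carry an association scheme, whose intersection numbers are computed and found not to be integers.

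We keep two ingredients of \cite{GS}: a quadratic polynomial in $z,\ol z$ that vanishes on the off-diagonal entries, and the subtraction of a multiple of the all-one matrix $J$ to lower the rank (cf.\ \cite{NS}). Applying a polynomial entrywise and counting dimensions is the method of Koornwinder \cite{K}; see also Bukh \cite{Bukh} and \cite[Lemma~5.2]{GS}. In Section \ref{sect:poly}, we observe that this alone gives Theorem \ref{theo-main}(i). Theorem \ref{theo-main}(ii) is proved in Section \ref{sect:rankone}. As in the theory of tight designs (see \cite{DGS} and the proof of \cite[Theorem~5.4]{RS}), equality in the dimension count makes a certain matrix square, and this restricts the coefficients of the polynomial. The new point is that the two trivial equalities $\|\x\|=\|\ol\x\|$ and $\|\x\y\|=\|\x\ol\y\|$, with products taken entrywise, already yield a contradiction. In Section \ref{sect:final}, we show that the same identity gives bounds in terms of inertia. The proofs use only standard linear algebra.

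\section{Entrywise polynomials}\label{sect:poly}

From now on, $\lambda\notin\{0,-1\}$ is an eigenvalue of $H$ of multiplicity $n-d$, and $M:=H-\lambda I$. The column space $U$ of $M$ is the orthogonal complement of the $\lambda$-eigenspace. Thus $\dim U=d$, and $\lambda$ is non-main if and only if $\one\in U$. For $\x,\y\in\mathbb{C}^n$, we write $\x\y$ for the entrywise product and $\ol\x$ for the entrywise conjugate.

\subsection{A matrix identity}

Put $t:=1+\omega+\ol\omega$. Then $t$ is real, $t>-1$, and $t=0$ exactly when $\omega^3=1$. Define
\[
f(z):=z^2+tz\ol z-tz-\ol z,\qquad \kappa:=f(-\lambda)=(1+t)\lambda(\lambda+1)\neq0,
\]
and let $f[M]$ be the matrix with entries $f(M_{uv})$.

\begin{lemma}\label{lemma-id}
$f[M]=\kappa I$.
\end{lemma}
\begin{proof}
The diagonal entries of $M$ equal $-\lambda$, and the others lie in $\{0,1,\omega,\ol\omega\}$. We have $f(0)=0$, and for $|z|=1$,
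\[
zf(z)=z^3-tz^2+tz-1=(z-1)(z-\omega)(z-\ol\omega).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{theo-main}(i)}

Choose a basis $\x_1,\ldots,\x_d$ of $U$ with $\x_d=\one$. By Lemma \ref{lemma-id}, every column of $\kappa I$ has the form
\begin{equation}\label{eq-column}
\m(\m-t\one)+(t\m-\one)\ol\m
\end{equation}
with $\m\in U$. Hence $\mathbb{C}^n$ is spanned by the vectors $\x_i\x_j$ ($i\leq j$) and $\x_i\ol\x_j$. Among the latter, we may omit those with $j=d$, since $\ol\x_d=\x_d$. Therefore
\[
n\leq \binom{d+1}{2}+d(d-1)=\frac{d(3d-1)}{2}.
\]
If $\omega^3=1$, then the second summand in Eq.\ \eqref{eq-column} is $-\ol\m$. In this case the vectors $\x_i\x_j$ ($i\leq j$) and $\ol\x_j$ ($j<d$) suffice, and $n\leq\binom{d+1}{2}+d-1=\frac{d(d+3)}{2}-1$. \qed

\section{Sums of matrices of rank one}\label{sect:rankone}

For $\x\in\mathbb{C}^n$, let $P(\x)$ be the matrix $\x\x^*$, with entries $x_u\ol{x_v}$. Note that $P(\one)=J$, the entrywise conjugate of $P(\x)$ is $P(\ol\x)$, and the entrywise product of $P(\x)$ and $P(\y)$ is $P(\x\y)$.

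\subsection{Expanding the identity}

\begin{lemma}\label{lemma-square}
If $\kappa I=\sum_{k=1}^N c_kP(\w_k)$ with $c_k\in\mathbb{R}$ and $\w_k\in\mathbb{C}^n$, then $n\leq N$. If $n=N$, then $c_k\|\w_k\|^2=\kappa$ for every $k$.
\end{lemma}
\begin{proof}
Let $W$ have columns $\w_k$, and let $C=\mathrm{diag}(c_1,\ldots,c_N)$. Then $WCW^*=\kappa I$, so $n\leq N$. If $W$ is square, then its right inverse $\kappa^{-1}CW^*$ is also a left inverse. Now compare the diagonal entries in $CW^*W=\kappa I$.
\end{proof}

\begin{lemma}\label{lemma-key}
Suppose that
\begin{equation}\label{eq-decomp}
M=\alpha J+\sum_{i=1}^r\eps_iP(\x_i),
\end{equation}
where $r\geq1$, $\alpha\in\mathbb{R}$ and $\eps_i=\pm1$. Then $n\leq\frac{r(3r+5)}{2}$, and equality implies that $r=1$ and $\alpha=\re\omega$.
\end{lemma}
\begin{proof}
We have
\[
f(\alpha+z)=z^2+tz\ol z+az+b\ol z+f(\alpha),\qquad a:=(t+2)\alpha-t,\quad b:=t\alpha-1.
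\]
Substituting Eq.\ \eqref{eq-decomp} into Lemma \ref{lemma-id} thus gives
\begin{equation}\label{eq-expand}
\begin{split}
\kappa I={}&\sum_iP(\x_i\x_i)+2\sum_{i<j}\eps_i\eps_jP(\x_i\x_j)+t\sum_{i\neq j}\eps_i\eps_jP(\x_i\ol\x_j)\\
&+a\sum_i\eps_iP(\x_i)+b\sum_i\eps_iP(\ol\x_i)+R,
\end{split}
\end{equation}
where $R:=t\sum_iP(\x_i\ol\x_i)+f(\alpha)P(\one)$. The diagonal of Eq.\ \eqref{eq-decomp} reads $\sum_i\eps_i\x_i\ol\x_i=-(\lambda+\alpha)\one$, so the $r+1$ vectors occurring in $R$ are linearly dependent. Hence the Hermitian matrix $R$ has rank at most $r$, and we can write it as a sum of $r$ terms $cP(\w)$ with $c\in\mathbb{R}$. The number of terms in Eq.\ \eqref{eq-expand}, zero terms included, is then
\[
r+\binom r2+r(r-1)+r+r+r=\frac{r(3r+5)}{2},
\]
and the inequality follows from Lemma \ref{lemma-square}.

Assume that equality holds. By Lemma \ref{lemma-square},
\[
a\eps_1\|\x_1\|^2=\kappa=b\eps_1\|\ol\x_1\|^2.
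\]
The two norms are equal and $\kappa\neq0$, so $a=b\neq0$. In particular, $\alpha=\frac{t-1}{2}=\re\omega$. If $r\geq2$, then also
\[
2\eps_1\eps_2\|\x_1\x_2\|^2=\kappa=t\eps_1\eps_2\|\x_1\ol\x_2\|^2.
\]
Again the two norms are equal, so $t=2$. But then $a=4\alpha-2=2b$, which contradicts $a=b\neq0$.
\end{proof}

\subsection{The proof of Theorem \ref{theo-main}(ii)}

By the spectral theorem, Eq.\ \eqref{eq-decomp} holds with $\alpha=0$ and $r=d\geq2$. Hence Lemma \ref{lemma-key} gives $n\leq\frac{d(3d+5)}{2}-1$.

Now let $\lambda$ be extreme and non-main. Then $M$ is semidefinite, so $M=\eps XX^*$, where $\eps=\pm1$ and $X$ is an $n\times d$ matrix with column space $U$. Write $\one=X\mathbf{c}$. After multiplying $X$ on the right by a unitary matrix with last column $\mathbf{c}/\|\mathbf{c}\|$, we may assume that the last column of $X$ is $\one/\|\mathbf{c}\|$. This yields Eq.\ \eqref{eq-decomp} with $r=d-1$, all $\eps_i=\eps$, and $\alpha=\eps/\|\mathbf{c}\|^2$. By Lemma \ref{lemma-key},
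\[
n\leq\frac{(d-1)(3d+2)}{2}-1,
\]
unless $d=2$, $n=4$ and $\alpha=\re\omega$.

It remains to identify $\Delta$ in this last case, where $M=\alpha J+\eps P(\x)$ with $\x\neq\mathbf{0}$. Put $\beta:=-\lambda-\alpha$. Then $\beta=\eps|x_u|^2$ for all $u$, so
\[
\alpha\beta>0\qquad\text{and}\qquad M_{uv}=\alpha+\beta x_u/x_v .
\]
No off-diagonal entry of $M$ equals $-\lambda=\alpha+\beta$, so the $x_u$ are distinct. Each row of $M$ therefore consists of four distinct points of the circle $|z-\alpha|=|\beta|$. The only real points of this circle are $\alpha\pm\beta$, and the only possible non-real entries are $\omega,\ol\omega$, so all four occur in each row. Hence $\beta^2=|\omega-\alpha|^2=1-\alpha^2$ and $(\alpha-\beta)^2=1-2\alpha\beta<1$. The real off-diagonal entry $\alpha-\beta$ must then be $0$. It follows that $\alpha^2=\frac12$, i.e., $\omega^4=-1$, and that $\lambda=-2\re\omega$. Finally, $\Delta$ has no digons, and each of its four vertices has one in-neighbour and one out-neighbour, so $\Delta$ is the directed $4$-cycle. \qed

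\section{Concluding remarks}\label{sect:final}

A second result of Gavrilyuk and Suda \cite[Theorem~1.4]{GS} bounds $n$ in terms of inertia, by means of harmonic analysis in complex hyperbolic spaces. Bounds of this kind also follow from Lemma \ref{lemma-id}, by counting positive terms as in Blokhuis \cite{Bl} (see also \cite{PP}).

\begin{theorem}\label{theo-inertia}
Let $\lambda\notin\{0,-1\}$ be an eigenvalue of $H$, and let $G:=I-\frac1\lambda H$ have $p$ positive and $q$ negative eigenvalues. Then $2n$ is at most the corresponding entry of the following table.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\re\omega$ & $\lambda<-1$ & $-1<\lambda<0$ & $0<\lambda$\\ \hline
$<-\frac12$ & $p^2+4pq+q^2+3p+3q$ & $2(p^2+pq+q^2+p+q)$ & $p^2+4pq+q^2+3p+3q$\\ \hline
$=-\frac12$ & $p^2+q^2+p+3q$ & $2pq+2p$ & $p^2+q^2+3p+q$\\ \hline
$>-\frac12$ & $3p^2+3q^2+p+5q$ & $6pq+4p$ & $3p^2+3q^2+5p+q$\\ \hline
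\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
Let $\circ$ denote the entrywise product of matrices. As $M=-\lambda G$, Lemma \ref{lemma-id} reads
\[
(1+t)I=\frac{\lambda}{\lambda+1}\big(G\circ G+t\,G\circ\ol G\big)+\frac{1}{\lambda+1}\big(tG+\ol G\big).
\]
Write $G=\sum_{i=1}^{p+q}\eps_iP(\x_i)$ and expand as in Eq.\ \eqref{eq-expand}. The numbers of terms with positive and with negative coefficients are, respectively, $\binom{p+1}{2}+\binom{q+1}{2}$ and $pq$ for $G\circ G$; $p^2+q^2$ and $2pq$ for $G\circ\ol G$; and $p$ and $q$ for each of $G$, $\ol G$. The whole right-hand side has at least $n$ terms $cP(\w)$ with $c>0$, for otherwise a nonzero vector $\y$ orthogonal to all these $\w$ would satisfy $(1+t)\|\y\|^2\leq0$. The table lists twice the number of such terms, according to the signs of $t=1+2\re\omega$, $\lambda$ and $\lambda+1$.
\end{proof}

The third row of the table agrees with \cite[Theorem~1.4]{GS}, and the second row improves on it. The first row differs from the one stated there in its linear terms, and we do not claim the latter. The reason is that the polynomial in \cite[Section~4.3]{GS} has equal coefficients at $z$ and $\ol z$, whereas those of $f$ are in the ratio $t:1$, and so have opposite signs when $\re\omega<-\frac12$.

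The equality $\|\x\y\|=\|\x\ol\y\|$ was used above for a single pair of vectors, although it is available for about $d^2/2$ pairs. This suggests the following question.

\begin{problem}
Can the leading term $\frac32d^2$ in Theorem \ref{theo-main} be replaced by $cd^2$ with $c<\frac32$?
\end{problem}

\end{document}
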